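# Short proofs of two Ext-vanishing theorems of Celikbas, Iima, Sadeghi and Takahashi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a weakly $\mathfrak m$-full ideal of a local ring $(R,\mathfrak m,k)$ with $I:\mathfrak m\neq I$. Celikbas, Iima, Sadeghi and Takahashi proved that two consecutive modules $\operatorname{Ext}^n(I,I)$ can vanish only if $R$ is regular. We deduce this from one observation: there is an exact sequence $0\to I\to J\to k\to 0$ whose surjection factors through $I$. We also give a direct proof of their general theorem on 2-Tor-rigid modules.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative Noetherian local ring and modules are finitely generated. We write $X^*=\operatorname{Hom}(X,R)$, and $\Omega^nX$ for the $n$th syzygy in a minimal free resolution. A transpose $\operatorname{Tr}X$ is the cokernel of the dual of a free presentation of $X$. The zero module has depth $\infty$ and homological dimensions $-\infty$.

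### The theorems

A proper ideal $I$ is *weakly $\mathfrak m$-full* if $\mathfrak mI:\mathfrak m=I$. The headline result of [CIST], in its full form, is the following.

**Theorem A** ([CIST, Theorem 1.4, Corollaries 3.13 and 3.14]). *Let $I$ be a weakly $\mathfrak m$-full ideal with $I:\mathfrak m\ne I$, and let $n\geq1$.*

1. *If $\operatorname{Ext}^n(M,I)=\operatorname{Ext}^{n+1}(M,I)=0$ for a module $M$, then $\operatorname{pd}M<n$.*
2. *If $\operatorname{Ext}^n(I,I)=\operatorname{Ext}^{n+1}(I,I)=0$, then $R$ is regular.*

Taking $M=I$ and $n=1$ in (1) shows that $I$ satisfies the Auslander–Reiten conjecture.

In [CIST], Theorem A is deduced from a general theorem, which the authors call their main result. A module $N$ is *2-Tor-rigid* if, for every module $X$ and every $j\ge1$, the vanishing of $\operatorname{Tor}_j(X,N)$ and $\operatorname{Tor}_{j+1}(X,N)$ implies that of $\operatorname{Tor}_i(X,N)$ for all $i\ge j$. Let $\operatorname{H-dim}$ be a homological dimension as in [CIST, 2.15], such as projective or complete intersection dimension. Its properties are recalled in Section 3.

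**Theorem B** ([CIST, Theorem 2.17]). *Let $N$ be a nonfree 2-Tor-rigid module, $M$ a module, and $n\ge\max\{1,\operatorname{depth}N\}$. Suppose that $\operatorname{H-dim}(\operatorname{Tr}\Omega^nM)<\infty$ and*
$$\operatorname{Ext}^n(M,\Omega N)=\operatorname{Ext}^{n+1}(M,\Omega N)=0 .$$
*Then $\operatorname{H-dim}M<n$.*

We prove both theorems, independently of each other.

### Previous proofs

The original proof of Theorem B passes through four lemmas. These rely on stable Hom, an adjunction of Auslander and Reiten, an exact sequence of Matsui and Takahashi, and three results of [AB]. The proof then invokes [CGZS, 5.8(1)]. I know of no later proof. The original proof of Theorem A adds Burch's rigidity theorem [Bu, Theorem 5(ii)].

The shortest route to Theorem A that I know in the literature uses *Burch submodules*: submodules $B\subseteq X$ with $\mathfrak m(B:_X\mathfrak m)\not\subseteq\mathfrak mB$. The ideals in Theorem A are examples.

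- Dey and Kobayashi prove (1) for Burch submodules, together with a Tor analogue [DK, Proposition 3.16].
- Ghosh and Saha obtain (2) by combining that proposition with Avramov's theorem on extremal resolutions [Av, Theorem 4]; see [GS, Theorem 5.1(2)]. One can use [DK, Corollary 3.19] in place of Avramov's theorem.

There is also a shortcut in positive depth. In that case $k$ is a direct summand of $B/aB$ for some $B$-regular element $a$ [DK, Lemma 3.6], so one can use $0\to B\xrightarrow{a}B\to B/aB\to0$. This is unavailable in depth zero, and in particular over Artinian rings.

### What is new

The statements of Theorems A and B are not new. The contribution is their proofs, together with one by-product.

- **Theorem A** follows by applying $\operatorname{Hom}(M,-)$ and $\operatorname{Hom}(-,k)$ to one explicit short exact sequence. The proof uses no rigidity theorem, transpose, regular element, change of rings, or computation inside a resolution. It has no case distinction on depth. The choice of the elements $x$ and $a$ below is Burch's condition, also exploited in [DK, Lemma 3.6]. The point I believe to be new is the factorization $(*)$.
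- **Theorem B** is proved directly on the dual of a free resolution. A naturality argument (Step 1) replaces all the stable-category material of [CIST, 2.2–2.7]. Steps 2 and 3 adapt known arguments, which are credited and proved in full.
- **The by-product** is that the positive-depth hypothesis can be removed from the injective-dimension test of [DK, Proposition 3.18]. See Section 4.

## 2. Proof of Theorem A

Besides the long exact sequences of Ext, we use two textbook facts [BH, §1.3 and 2.2.7]:

- $\operatorname{Ext}^n(M,k)=0$ if and only if $\operatorname{pd}M<n$;
- $R$ is regular if $\operatorname{pd}k<\infty$.

*Proof.* Choose $x\in(I:\mathfrak m)\setminus I$. Since $x\notin I=\mathfrak mI:\mathfrak m$, there is $a\in\mathfrak m$ with $ax\notin\mathfrak mI$. Thus $ax$ is nonzero in the vector space $I/\mathfrak mI$, and there is a homomorphism $\lambda\colon I\to k$ with $\lambda(ax)=1$.

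Put $J=I+Rx$. Then $aJ\subseteq I$, so we can form the composite
$$\pi\colon\ J\xrightarrow{\ a\ }I\xrightarrow{\ \lambda\ }k. \tag{$*$}$$
For $u\in I$ and $r\in R$ we have $\pi(u+rx)=a\lambda(u)+r\lambda(ax)=\bar r$. So $\pi$ is onto with kernel $I+\mathfrak mx=I$, and the sequence
$$0\longrightarrow I\longrightarrow J\xrightarrow{\ \pi\ }k\longrightarrow0$$
is exact.

(1) In the exact sequence
$$\operatorname{Ext}^n(M,J)\xrightarrow{\ \pi_*\ }\operatorname{Ext}^n(M,k)\longrightarrow\operatorname{Ext}^{n+1}(M,I)=0,$$
the map $\pi_*$ factors through $\operatorname{Ext}^n(M,I)=0$, by $(*)$. Hence $\operatorname{Ext}^n(M,k)=0$, that is, $\operatorname{pd}M<n$.

(2) By (1), $\operatorname{pd}I<n$. In the exact sequence
$$0=\operatorname{Ext}^n(I,k)\longrightarrow\operatorname{Ext}^{n+1}(k,k)\xrightarrow{\ \pi^*\ }\operatorname{Ext}^{n+1}(J,k),$$
the map $\pi^*$ factors through $\operatorname{Ext}^{n+1}(I,k)=0$, by $(*)$. Hence $\operatorname{Ext}^{n+1}(k,k)=0$, and $R$ is regular. ∎

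**Remark (integrally closed ideals).** Corollaries 3.13 and 3.14 of [CIST] also treat integrally closed ideals, using a result of [CS]. Theorem A covers this case, because every nonzero proper integrally closed ideal $I$ is weakly $\mathfrak m$-full.

To see this, let $y\mathfrak m\subseteq I\mathfrak m$. Then $y\in\mathfrak m$, since otherwise $\mathfrak m=\mathfrak m^2$ and so $I\subseteq\mathfrak m=0$. The standard determinant trick gives $c_j\in I^j$ such that $f=y^r+c_1y^{r-1}+\dots+c_r$ annihilates $\mathfrak m$. Then $yf=0$ is an equation of integral dependence of $y$ over $I$, so $y\in I$.

## 3. Proof of Theorem B

We use the following properties of $\operatorname{H-dim}$.

- **(H1)** If $\operatorname{H-dim}X<\infty$, then $\operatorname{H-dim}X$ equals the Gorenstein dimension $\operatorname{G-dim}X$.
- **(H2)** If $\operatorname{H-dim}X<\infty$, $Y\ne0$, and $\operatorname{Tor}_i(X,Y)=0$ for all $i\geq1$, then $\operatorname{H-dim}X\le\operatorname{depth}Y$.
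- **(H3)** If $\operatorname{H-dim}X\le0$, then $\operatorname{H-dim}\operatorname{Tr}X\le0$ for any transpose of $X$.
- **(H4)** If $\operatorname{H-dim}\Omega^nX\le0$, then $\operatorname{H-dim}X\le n$.

These belong to the hypotheses of the theorem. Properties (H1)–(H3) follow at once from the axioms in [CIST, 2.15]. Property (H4) is the usual syzygy property of a homological dimension, used in the same way in the original proof.

We also use two groups of standard facts.

- Finiteness of Gorenstein dimension localizes. If $\operatorname{G-dim}X<\infty$, then by [AB]
$$\operatorname{G-dim}X=\sup\{i:\operatorname{Ext}^i(X,R)\ne0\}\le\operatorname{depth}R. \tag{G}$$
- The depth lemma [BH, 1.2.9]: if $0\to A\to Q\to C\to0$ is exact and $Q$ is free, then $\operatorname{depth}A\ge\min\{\operatorname{depth}R,\ \operatorname{depth}C+1\}$, with equality if $\operatorname{depth}C<\operatorname{depth}R$.

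*Proof.* Put $L=\Omega N$, so that $0\to L\to Q\to N\to0$ is exact with $Q$ free. As $N$ is not free, $L\neq0$. Let $F$ be a minimal free resolution of $M$, and define $Z$ and $T=\operatorname{Tr}\Omega^nM$ by the exact sequence
$$0\to Z\to F_n^*\to F_{n+1}^*\to T\to0 .$$

For a module $X$, put $K_X=\ker(F_n^*\otimes X\to F_{n+1}^*\otimes X)$. The map $F_{n-1}^*\to F_n^*$ lands in $Z$, so there are natural maps
$$F_{n-1}^*\otimes X\xrightarrow{\ \alpha_X\ }Z\otimes X\xrightarrow{\ \gamma_X\ }K_X .$$
By the definitions of Ext and Tor, dimension shifting, and right exactness of $\otimes$,
$$\begin{aligned}
\operatorname{coker}(\gamma_X\alpha_X)&=\operatorname{Ext}^n(M,X), &\qquad \operatorname{coker}\gamma_X&=\operatorname{Tor}_1(T,X),\\
\operatorname{coker}\alpha_X&=\operatorname{Ext}^n(M,R)\otimes X, & \ker\gamma_X&=\operatorname{Tor}_2(T,X).
\end{aligned}$$
In particular, $\operatorname{Tor}_1(T,X)$ is a quotient of $\operatorname{Ext}^n(M,X)$, naturally in $X$.

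**Step 1: $\operatorname{Tor}_i(T,N)=0$ for all $i\ge1$.** Since $\operatorname{Ext}^n(M,L)=0$, we have $\operatorname{Tor}_2(T,N)\cong\operatorname{Tor}_1(T,L)=0$. Since $\operatorname{Ext}^{n+1}(M,L)=0$, the composite
$$\operatorname{Ext}^n(M,Q)\to\operatorname{Ext}^n(M,N)\to\operatorname{Tor}_1(T,N)$$
is onto. By naturality it factors through $\operatorname{Tor}_1(T,Q)=0$. So $\operatorname{Tor}_1(T,N)=0$, and 2-Tor-rigidity gives the claim.

**Step 2: $\operatorname{Ext}^n(M,R)=0$.** The map $\gamma_L\alpha_L$ is onto because $\operatorname{Ext}^n(M,L)=0$. The map $\gamma_L$ is injective because $\operatorname{Tor}_2(T,L)\cong\operatorname{Tor}_3(T,N)=0$. So $\alpha_L$ is onto, that is, $\operatorname{Ext}^n(M,R)\otimes L=0$. As $L\ne0$, Nakayama's lemma gives the claim.

**Step 3: $\operatorname{H-dim}T\le0$.** By Step 1 and (H2), $\operatorname{H-dim}T\le\operatorname{depth}N\le n$. Suppose $\operatorname{H-dim}T>0$. By (H1) and (G), there is a least $i\ge1$ with $\operatorname{Ext}^i(T,R)\ne0$, and $i\le n$. Choose $\mathfrak p\in\operatorname{Ass}\operatorname{Ext}^i(T,R)$. Applying (G) to $T_{\mathfrak p}$ gives $\operatorname{depth}R_{\mathfrak p}\ge i$.

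Extend $F_n^*\to F_{n+1}^*$ to a free resolution $\cdots\to P_1\to P_0$ of $T$, and put $C_j=\operatorname{coker}(P_{j-1}^*\to P_j^*)$. Then $C_1=\Omega^nM$, and for $j\geq 1$ there are exact sequences
$$0\to\operatorname{Ext}^j(T,R)\to C_j\to P_{j+1}^*\to C_{j+1}\to0 .$$
The sequence for $j=i$ shows that $\operatorname{depth}(C_i)_{\mathfrak p}=0$. For $1\le j<i$ the first term vanishes, so the depth lemma gives $\operatorname{depth}(C_1)_{\mathfrak p}=i-1$. But $C_1$ is an $n$th syzygy, so
$$\operatorname{depth}(C_1)_{\mathfrak p}\ge\min\{n,\operatorname{depth}R_{\mathfrak p}\}\ge i,$$
a contradiction.

**Conclusion.** The module $\Omega^nM$ is a transpose of $T$. So Step 3, (H3) and (H4) give $\operatorname{H-dim}M\le n$. By (H1), (G) and Step 2, equality is impossible. ∎

The four identifications before Step 1 are the elementary content of [AB, 2.8]. Step 2 is a form of Auslander's classical rigidity argument, as recalled in [CGZS, §4]. Step 3 follows the associated-prime argument of [CGZS, 5.8(1)].

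## 4. A by-product for Burch submodules

This section is not needed for the proofs above. It shows that $(*)$ also improves a known result.

**Proposition C.** *Let $B$ be a Burch submodule of a module $X$, let $M\ne0$, and let $n\ge0$. If*
$$\operatorname{Ext}^n(B,M)=\operatorname{Ext}^{n+1}(B,M)=0,$$
*then $\operatorname{Ext}^{n+1}(k,M)=0$. If also $n+1\ge\operatorname{depth}M$, then $\operatorname{id}M\le n$.*

*Proof.* By definition there are $x\in B:_X\mathfrak m$ and $a\in\mathfrak m$ with $ax\notin\mathfrak mB$. Choose $\lambda\colon B\to k$ with $\lambda(ax)=1$. Put $J=B+Rx$ and define $\pi\colon J\to k$ by $\pi(y)=\lambda(ay)$. As in Section 2, $\pi$ is onto, has kernel $B$, and factors through $B$. In the exact sequence
$$0=\operatorname{Ext}^n(B,M)\to\operatorname{Ext}^{n+1}(k,M)\xrightarrow{\ \pi^*\ }\operatorname{Ext}^{n+1}(J,M),$$
the map $\pi^*$ therefore factors through $\operatorname{Ext}^{n+1}(B,M)=0$. This proves the first assertion.

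The second follows because $\operatorname{Ext}^i(k,M)\ne0$ for every integer $i$ with $\operatorname{depth}M\le i\le\operatorname{id}M$ [Ro, Theorem 2]. ∎

Dey and Kobayashi obtain $\operatorname{id}M<\infty$ under the additional hypothesis $\operatorname{depth}B>0$ [DK, Proposition 3.18]. In arbitrary depth, the best earlier result I know is [DGS, Theorem 1.6(3)], which builds on [GS]. It requires three consecutive vanishing Ext modules, and it assumes that $X$ is torsionless or has finite Gorenstein dimension.
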